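# Generative bootstrap for nonlinear statistics and its equivalence with distribution learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generative bootstrap for nonlinear statistics, including ones for which Efron's bootstrap is inconsistent. For the class of statistics with stable jackknife pseudo-values, we give a necessary and sufficient condition for consistency: unconditionally, the synthetic data set must be $o(n)$ edits away from a genuine sample. Total-variation consistency of the generator, at any rate, suffices. We further show that the condition cannot be met without learning. If likelihood ratios have bounded moments and some generator meets the condition throughout a model, then that model can be estimated in total variation from $n+o(n)$ observations. As applications, we prove consistency for Chatterjee's rank correlation and for matching estimators, and we find the exact dimension thresholds in Gaussian mean, regression and covariance models.

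## 1 Introduction

The bootstrap estimates the law of a statistic by recomputing it on data drawn from an estimate of the population (Efron, 1979). For linear statistics, the empirical distribution is a good enough estimate. Giné and Zinn (1990) showed that resampling from it reproduces the Gaussian limit of the empirical process exactly when the indexing class is Donsker. For nonlinear statistics it is often not good enough. Efron's bootstrap is inconsistent for nearest-neighbor matching (Abadie and Imbens, 2008), for Chatterjee's rank correlation (Lin and Han, 2024), and for least squares in proportional dimension (El Karoui and Purdom, 2018).

Such failures motivate the generative bootstrap of Tran et al. (2026), which resamples from a fitted generative model. They proved its consistency for regular M-estimators and isotonic regression. Liang and Ma (2026) treated least squares with a diffusion model whose score is accurately learned. Lin and Han (2026a) developed a process-level theory for Donsker classes, where Efron's bootstrap is already consistent.

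Two basic questions remain. What must a generator achieve for its bootstrap to be valid for nonlinear statistics in general? Can it achieve this when the distribution is too complex to be learned?

Let $X=(X_1,\dots,X_n)\sim P^n$. A *generator* turns $X$ and some independent auxiliary randomness into a random probability measure $Q$. Let $\mathcal O$ be the $\sigma$-field generated by these inputs, and draw $\tilde X\sim Q^n$ conditionally on $\mathcal O$. The generative bootstrap is *consistent for a statistic $T$* if

$$
d_{\rm BL}\Big(\mathcal L\big(T(\tilde X)-E[T(\tilde X)\mid\mathcal O]\ \big|\ \mathcal O\big),\ \mathcal L\big(T(X)-ET(X)\big)\Big)\to0\quad\text{in probability}.\tag{1.1}
$$

We answer both questions for *stable* statistics. These are the statistics whose jackknife pseudo-values change little on average when a small fraction of the sample is edited. They need not be asymptotically linear.

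1. Theorem 2.1 shows that (1.1) holds for all bounded stable statistics if and only if the unconditional law of $\tilde X$ is within $o(n)$ edits of $P^n$.
2. Theorem 2.2 shows that, under a moment condition on likelihood ratios, no generator has this property throughout a model unless the model can be learned in total variation from essentially the same number of observations.

Thus building one bootstrap for all stable statistics is the same statistical problem as learning the distribution. The Donsker theory is different, since there the empirical measure succeeds without learning anything in total variation.

Two limitations should be noted. Stable statistics are asymptotically normal, so cube-root estimators are not covered. The converse concerns one generator serving all stable statistics, and it does not exclude a generator tailored to a single statistic.

The closest earlier positive result is that of Roycraft et al. (2023), who proved consistency of the smoothed bootstrap for stabilizing statistics of Euclidean point clouds. Austern and Syrgkanis (2020) studied Efron's bootstrap under stability conditions, and Putter and van Zwet (1996) studied how to choose the resampling law for a given statistic. The closest relative of our converse is sample amplification (Axelrod et al., 2020, 2024), where slightly more than $n$ genuine-looking points can be produced without learning. We ask for only $n$ points and allow $o(n)$ errors, but the points must be conditionally independent. That requirement is what forces learning.

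Section 2 develops the general theory and Section 3 gives the applications. Proofs are in the appendices.

**Notation.** The sample space $\mathcal Z$ is Polish. The space, the law $P$, the generator and the statistic may all depend on $n$. We write $d_{\rm BL}$, $d_{\rm TV}$, $W_1$ and $D_{\rm KL}$ for the bounded-Lipschitz, total-variation and Wasserstein distances and the Kullback–Leibler divergence, and $Pf=\int f\,dP$.

**Measurability.** Statistics are Borel. The suprema over samples used below are then universally measurable, and all measures are taken to be complete.

## 2 Main theory

### 2.1 Stable statistics

Adjoin to $\mathcal Z$ a symbol $\partial$ that marks a missing entry. A *sample* is an element $x$ of $(\mathcal Z\cup\{\partial\})^n$. Let $x^{(i)}$ be $x$ with its $i$th entry deleted, that is, replaced by $\partial$. Let $x^k$ be $x$ with all entries after the $k$th deleted. The *edit distance* is
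$$d_{\rm H}(x,y)=n^{-1}\#\{i:x_i\ne y_i\}.$$

A *statistic* is a symmetric real function $T$ of the sample, scaled so that its fluctuations are of order one. Define its *pseudo-values* and their discrepancy by
$$
\psi_i(x)=\sqrt n\,\{T(x)-T(x^{(i)})\},\qquad \Delta(x,y)=\frac1n\sum_{i=1}^n1\wedge|\psi_i(x)-\psi_i(y)|.
$$
For $T(x)=n^{-1/2}\sum_i f(x_i)$, with $f(\partial)=0$, one has $\psi_i(x)=f(x_i)$. For a law $\mu$ and $X\sim\mu^n$, put
$$
\omega_{\mu,k}(\epsilon)=E\sup_{y:\,d_{\rm H}(X^k,y)\le\epsilon}\Delta(X^k,y),\qquad\omega_\mu=\omega_{\mu,n}.
$$

**Definition 2.1 (Stability).** The statistic $T$ is *stable at $P$* if $E\psi_1(X)^4=O(1)$ and
$$
\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\ \max_{n/2\le k\le n}\omega_{P,k}(\epsilon)=0.
$$
We call $T$ *bounded* if its pseudo-values are bounded uniformly in $n$, $i$ and $x$.

Stable statistics form a vector space. A bounded statistic is stable at every law if, for some constant $K$,
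$$
\sum_{i=1}^n1\wedge|\psi_i(x)-\psi_i(x^{(j)})|\le K\qquad\text{for all }x\text{ and }j,\tag{2.1}
$$
because then $\Delta\le2Kd_{\rm H}$. This covers means and U-statistics with bounded kernels. Sections 3.2 and 3.3 give examples on which Efron's bootstrap fails.

### 2.2 Characterization of bootstrap consistency

**Definition 2.2 (Edit consistency).** Let
$$\bar d_n=\inf E\,d_{\rm H}(X',\tilde X),$$
where the infimum is over all couplings of $X'\sim P^n$ with the *unconditional* law of $\tilde X$. The generator is *edit consistent* if $\bar d_n\to0$.

This is the $\bar d$-distance of Ornstein (1974). The sample $X'$ need not be the training sample. Edit consistency means that someone who knows $P$, but has not seen the training data, can turn the synthetic sample into a genuine one by changing $o(n)$ entries.

**Theorem 2.1 (Characterization).** *Suppose $P$ has no atom of mass greater than $3/4$. The following are equivalent.*

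*(i) The generator is edit consistent.*

*(ii) The limit (1.1) holds for every $T$ that is stable at $P$ and satisfies $E[\psi_1(\tilde X)^4\mid\mathcal O]=O_P(1)$.*

*(iii) The limit (1.1) holds for every bounded $T$ that is stable at $P$.*

*The implication (i)$\Rightarrow$(ii) needs no assumption on atoms. In (ii), both laws in (1.1) are asymptotically $N(0,\operatorname{Var}T(X))$.*

The conclusion extends to nonlinear processes.

**Corollary 2.1 (Process convergence).** *Let $(\mathcal F,\varrho)$ be a fixed semimetric space with finite Dudley entropy integral. Let $T_f$, $f\in\mathcal F$, be bounded stable statistics whose pseudo-values satisfy $|\psi^f_i-\psi^g_i|\le\varrho(f,g)$. If the generator is edit consistent, then (1.1) holds in $\ell^\infty(\mathcal F)$ for $T=(T_f)_{f\in\mathcal F}$.*

### 2.3 Sufficient conditions for edit consistency

**Proposition 2.1.**

*(i) One has $\bar d_n\le E\,d_{\rm TV}(Q,P)$, with equality if $Q$ is nonrandom.*

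*(ii) If $P$ is nonatomic and $Q$ is the empirical measure of $N$ independent draws from $P$, then*
$$\bar d_n=1-\frac Nn\Big\{1-\Big(1-\frac1N\Big)^n\Big\}.$$

By (i), total-variation consistency suffices, with no rate, smoothness or domination. By (ii), Efron's bootstrap has $\bar d_n\to1/e$. Resampling from an external data set of size $N\gg n$ is edit consistent even though $d_{\rm TV}(Q,P)=1$. Edit consistency is therefore strictly weaker than total-variation consistency.

### 2.4 A learning-theoretic characterization

This gap suggests that a clever generator trained on $n$ points might be edit consistent without learning $P$. We now show that it cannot. For a model $\mathcal P$, let
$$R_m(\mathcal P)=\inf_{\hat P}\sup_{P\in\mathcal P}E\,d_{\rm TV}(\hat P,P)$$
be the minimax risk based on $m$ observations.

**Assumption 2.1 (Likelihood-ratio moments).** There is a probability measure $\lambda$ such that every $P\in\mathcal P$ has a $\lambda$-density $p$ with $\int(p^r+p^{-r})\,d\lambda\le K$.

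**Theorem 2.2 (Edit consistency implies learning).** *There is an absolute constant $r$ with the following property. If $\mathcal P$ satisfies Assumption 2.1, then for every generator and every $1\le N\le n$,*
$$
R_{n+N}(\mathcal P)\le C_K\sqrt{\frac nN}\ \Big(\sup_{P\in\mathcal P}\bar d_n+\frac1{\sqrt n}\Big)^{1/10},
$$
*where $C_K$ depends only on $K$.*

The bound involves neither the dimension nor the entropy of the model. We do not claim that the exponent is sharp.

Call a generator *universal* for a sequence of models $(\mathcal P_n)$ if, along every sequence $P_n\in\mathcal P_n$, the limit (1.1) holds for every bounded statistic that is stable at $P_n$.

**Corollary 2.2 (Bootstrap and learning are equivalent).** *Let the models $\mathcal P_n$ satisfy Assumption 2.1 with a common $K$ and contain no law with an atom of mass greater than $3/4$. Then*
$$
R_n(\mathcal P_n)\to0\ \Longrightarrow\ \text{a universal generator exists}\ \Longrightarrow\ R_{n+N}(\mathcal P_n)\to0\ \text{ for some }N=o(n).
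$$

The idea behind Theorem 2.2 is as follows. A synthetic sample that looks genuine carries about as much information on $P$ as the training data. It can carry no more than $Q$ does, so the noise added by sampling from $Q$ must cost almost no information. We show that this noise has a cost of order $n$ unless the posterior distribution of $P$ is already nearly concentrated.

**Remark 2.1 (Assumption 2.1 cannot be dropped).** Let $P$ be uniform on an unknown hyperplane $V\subset\mathbb F_2^{3n}$, so that its density takes the values $0$ and $2$. Let $Q$ be uniform on the linear span of the data.

With probability $1-O(1/n)$, the first $n-\lceil\log_2n\rceil$ synthetic points are linearly independent. By symmetry they then form a uniform independent tuple in $V$, as a genuine sample does. Hence $\bar d_n=O(n^{-1}\log n)$.

However, $2n$ observations leave at least $2^n-1$ equally likely hyperplanes, at mutual total-variation distance $1/2$. So $R_{2n}\not\to0$.

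## 3 Applications

### 3.1 Generative models

Under the assumptions of Lin and Han (2026a, Sections 3.1 and 3.3), triangular flows and diffusion models are consistent in total variation. They are therefore edit consistent, and Theorem 2.1 applies with no further assumption.

For flow matching and Wasserstein GANs, that paper proves Wasserstein consistency. This is not enough here, even with a bounded density. Let $P=N(0,1)$, and let $Q$ be its image under $z\mapsto z+\sin(nz)/(2n)$. Then $W_1(Q,P)\to0$, but $\bar d_n=d_{\rm TV}(Q,P)\to1/(2\pi)$. Adding a little noise repairs the problem.

**Corollary 3.1 (Noise injection).** *Let $P$ be a fixed law on $\mathbb R^d$ with a Lebesgue density. If $h_n\to0$ and $W_1(Q,P)=o_P(h_n)$, then $Q*N(0,h_n^2I)$ is edit consistent.*

### 3.2 Chatterjee's rank correlation

Order the pairs $(V_i,Y_i)$ by $V$, and let $r_1,\dots,r_n$ be the corresponding ranks of $Y$. The coefficient of Chatterjee (2021) is
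$$\xi_n=1-\frac3{n^2-1}\sum_{i<n}|r_{i+1}-r_i|.$$

**Theorem 3.1.** *If $P$ and $Q$ have continuous marginals and the generator is edit consistent, then (1.1) holds for $\sqrt n\,\xi_n$.*

**Review and discussion.** Efron's bootstrap fails for this statistic even under independence (Lin and Han, 2024). Dette and Kroll (2025) obtained consistency with smaller resamples. Theorem 3.1 uses resamples of full size and places no condition on the dependence between $V$ and $Y$.

### 3.3 Matching estimators

An observation consists of a covariate $V\in\mathbb R^d$, a treatment $D\in\{0,1\}$ and an outcome $Y$. Fix $d$ and $M$. Let $J(i)$ be the set of the $M$ units nearest to $i$ in the opposite treatment group, and put
$$
\hat\tau=\frac1n\sum_i(2D_i-1)\Big(Y_i-\frac1M\sum_{j\in J(i)}Y_j\Big).
$$

**Assumption 3.1.** The covariate has a Lebesgue density, $|Y|\le K$, and the propensity score lies in $[\eta,1-\eta]$, for fixed $K$ and $\eta>0$.

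**Theorem 3.2.** *Suppose Assumption 3.1 holds for $P$ and, with probability tending to one, for $Q$. If the generator is edit consistent, then (1.1) holds for $\sqrt n\,\hat\tau$.*

**Review and discussion.** Earlier remedies reweight a linear representation of the estimator (Otsu and Rai, 2017) or let $M$ diverge (Lin and Han, 2026b). Here $M$ is fixed, the estimator is simply recomputed, and no smoothness is assumed. As usual, an interval for the treatment effect itself also requires the bias of $\hat\tau$ to be negligible or corrected.

### 3.4 High-dimensional models

**Corollary 3.2 (Dimension thresholds).** *In each of the following models, a universal generator exists if and only if the stated condition holds.*

| Model | Condition |
|---|---|
| $N(\mu,I_d)$ with $\lVert\mu\rVert\le1$ | $d=o(n)$ |
| $Y=V^\top\beta+e$ with $(V,e)\sim N(0,I_{d+1})$ and $\lVert\beta\rVert\le1$ | $d=o(n)$ |
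| $N(0,\Sigma)$ on $\mathbb R^d$ with $\frac12I\preceq\Sigma\preceq2I$ | $d=o(\sqrt n)$ |

The statistics that witness failure in Theorem 2.1 are constructed for that purpose. The next result is independent of that theorem and exhibits failure for two textbook statistics.

**Proposition 3.1.** *Let $d/n\to\kappa\in(0,\infty)$. For every generator, there are vectors $\mu_n$ and $v_n$, with $\|\mu_n\|^2\le4d/n$ and $\|v_n\|\to1$, such that the following holds under $P=N(\mu_n,I_d)$. Whatever centering is used, the bootstrap is inconsistent for at least one of*
$$T_1=\sqrt n\,v_n^\top\bar x,\qquad T_2=n\|\bar x-\mu_n\|^2/\sqrt{2d}.$$

**Review and discussion.** Tran et al. (2026) report simulations in which the generative bootstrap is little affected by dimension. Liang and Ma (2026) show that their score condition is attainable in proportional dimension for structured models. Corollary 2.2 identifies what structure is needed if one generator is to serve all stable statistics: exactly enough to make the distribution learnable. No choice of architecture or training method avoids this.

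## Appendix A. Proofs of the main results

### A.1 Proofs of the results in Section 2.2

Fix $L\ge1$, and let $\bar\psi_i$ be $\psi_i$ truncated to $[-L,L]$. Then
$$
\frac1n\sum_i|\bar\psi_i(x)-\bar\psi_i(y)|\le2L\,\Delta(x,y).\tag{A.1}
$$

For $X\sim\mu^n$, let $c_{\mu,k}(s)=E[\bar\psi_1(X^k)\bar\psi_1(Y)]$, where $Y$ is obtained from $X^k$ by redrawing $s$ of the entries $2,\dots,k$. Define
$$
C_{\mu,k}(\rho)=E\,c_{\mu,k}(S),\quad S\sim{\rm Bin}(k-1,1-\rho),\qquad v_\mu=\int_0^1C_{\mu,n}(\rho)\,d\rho-\{E\bar\psi_1(X)\}^2 .
$$
Apply the Hoeffding decomposition (Efron and Stein, 1981) conditionally on $X_1$. It gives
$$
C_{\mu,k}(\rho)=\sum_{l\ge0}a_l\rho^l,\qquad a_l\ge0,\qquad\sum_la_l\le L^2.\tag{A.2}
$$

**Lemma A.1 (Concentration).** *Let $W$ have at most $2n$ independent coordinates, and let $h$ be bounded. Put $o_h(\epsilon)=E\sup_w|h(w)-h(W)|$, where $w$ ranges over vectors differing from $W$ in at most $\epsilon n$ coordinates. Then*
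$$E|h(W)-Eh(W)|\le2o_h(\epsilon)+16\|h\|_\infty e^{-\epsilon^2n/2}.$$

*Proof.* With $N$ independent coordinates, the probability of being at Hamming distance at least $s$ from a set $A$ is at most $e^{-s^2/N}/\Pr(A)$ (Talagrand, 1995, Proposition 2.1.1). Let $m$ be a median of $h(W)$. Outside an event of probability $4e^{-\epsilon^2n/2}$, the vector $W$ is within $\epsilon n$ changes of both $\{h\le m\}$ and $\{h\ge m\}$. In that case $|h(W)-m|\le\sup_w|h(w)-h(W)|$. Finally, $E|h-Eh|\le2E|h-m|$. ∎

The next proof obtains normality from concentration of a conditional variance, as do Penrose and Yukich (2001) and Chatterjee (2008).

**Lemma A.2 (Central limit theorem).** *Let $\mu=\mu_n$ be nonrandom laws with $E\psi_1(X)^4\le K$ and $\lim_{\epsilon\downarrow0}\limsup_n\omega_\mu(\epsilon)=0$, where $X\sim\mu^n$. Put $\sigma_\mu^2=\operatorname{Var}T(X)$. Then $\sigma_\mu^2\le\sqrt K$,*
$$
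d_{\rm BL}\big(\mathcal L(T-ET),N(0,\sigma_\mu^2)\big)\to0,\qquad\text{and}\qquad\limsup_n|\sigma_\mu^2-v_\mu|\le C_K/L .
$$

*Proof.* Redrawing the entries one at a time shows that the difference of two independent copies of $T$ is in $L^4$. Hence $T\in L^4$.

Let $\mathcal F_j=\sigma(X_1,\dots,X_j)$ and $\zeta_j=E[T\mid\mathcal F_j]-E[T\mid\mathcal F_{j-1}]$. Since $T(X^{(j)})$ does not involve $X_j$,
$$\sqrt n\,\zeta_j=E[\psi_j\mid\mathcal F_j]-E[\psi_j\mid\mathcal F_{j-1}].$$
Therefore $\sigma_\mu^2\le\sqrt K$ and $\sum_jE\zeta_j^4=O(1/n)$.

Let $X'$ agree with $X$ in the first $j$ entries and be an independent copy elsewhere. Since $E(\psi_j-\bar\psi_j)^2\le K/L^2$, the variable $nE[\zeta_j^2\mid\mathcal F_{j-1}]$ is within $C_K/L$ in $L^1$ of $U_j-M_j^2$, where
$$
U_j=E[\bar\psi_j(X)\bar\psi_j(X')\mid\mathcal F_{j-1}],\qquad M_j=E[\bar\psi_j(X)\mid\mathcal F_{j-1}].
$$
Fix $\eta>0$. We show that $U_j$ and $M_j$ concentrate, uniformly over $\eta n\le j\le(1-\eta)n$.

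By exchangeability, $M_j=E[h\mid\mathcal F_{j-1}]$, where $h$ is the average of $\bar\psi_i(X)$ over $i\ge j$. By (A.1), $o_h(\epsilon)\le2L\omega_\mu(\epsilon)/\eta$. Lemma A.1 then gives $E|M_j-E\bar\psi_1|\to0$.

For $U_j$, take $\epsilon<\eta$ and $b=\lfloor\epsilon n\rfloor$. Let $X''$ agree with $X$ in the first $j+b$ entries and with $X'$ afterwards. The pair $(X',X'')$ is exchangeable in its first $j$ indices, so
$$E|\bar\psi_j(X')-\bar\psi_j(X'')|\le2L\omega_\mu(\epsilon)/\eta.$$
Given $\mathcal F_{j-1}$, the pair $(X,X'')$ is exchangeable in the indices $j,\dots,j+b$. Hence $U_j$ is within $2L^2\omega_\mu(\epsilon)/\eta$ in $L^1$ of $E[h'\mid\mathcal F_{j-1}]$, where
$$
h'=\frac1{b+1}\sum_{i=j}^{j+b}\bar\psi_i(X)\bar\psi_i(X'').
$$
As a function of the underlying independent variables, $h'$ satisfies $o_{h'}(\epsilon')\le4L^2\omega_\mu(\epsilon')/\epsilon$. Lemma A.1 gives $E|h'-Eh'|\to0$. Letting $\epsilon\downarrow0$ yields $E|U_j-EU_j|\to0$.

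Now $EU_j=c_{\mu,n}(n-j)$. The average of these numbers over $j$ is $\int_0^1C_{\mu,n}$, because a binomial variable with uniform success probability is uniform. Letting $\eta\downarrow0$, we obtain
$$
\limsup_nE\Big|\sum_jE[\zeta_j^2\mid\mathcal F_{j-1}]-v_\mu\Big|\le C_K/L .
$$
Taking expectations gives the variance formula. Since $L$ is arbitrary, the sum of conditional variances equals $\sigma_\mu^2+o_P(1)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), applied along subsequences on which $\sigma_\mu^2$ converges, completes the proof. ∎

#### A.1.1 Proof of Theorem 2.1

**(i)$\Rightarrow$(ii).** Couple $\tilde X$ with $X'\sim P^n$ so that $E\,d_{\rm H}(X',\tilde X)\to0$.

*Step 1: Lemma A.2 applies to $Q$ in probability.* Since $\Delta$ is a semimetric bounded by one,
$$
E\,\omega_Q(\epsilon)\le2\omega_P(2\epsilon)+o(1).\tag{A.3}
$$
Fix $K$, $L$ and $\eta$. Let $\mathcal B_n$ be the event that $E[\psi_1(\tilde X)^4\mid\mathcal O]\le K$ but one of the two conclusions of Lemma A.2 is violated for $\mu=Q$ by more than $\eta$. We claim that $\Pr(\mathcal B_n)\to0$.

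Suppose instead that $\Pr(\mathcal B_n)>\alpha>0$ along a subsequence. By (A.3), choose $\epsilon_l$ with $\limsup_nE\omega_Q(\epsilon_l)<\alpha4^{-l}$. By Markov's inequality, for each $l_0$ and all large $n$ in the subsequence, some realization in $\mathcal B_n$ has $\omega_Q(\epsilon_l)\le2^{-l}$ for all $l\le l_0$. Letting $l_0\to\infty$ slowly produces nonrandom laws that contradict Lemma A.2.

*Step 2: $v_Q-v_P\to0$ in probability for each $L$.* Fix $\epsilon\le1/4$ and $k=\lceil(1-\epsilon)n\rceil$. For $s\le n-k$, let $x^{k,s}$ be $x^k$ with the entries $k-s+1,\dots,k$ replaced by $x_{k+1},\dots,x_{k+s}$. Put
$$
h_s(x)=\frac1{k-s}\sum_{i\le k-s}\bar\psi_i(x^k)\,\bar\psi_i(x^{k,s}).
$$
The mean of $h_s$ under $\mu^n$ is $c_{\mu,k}(s)$. Under $P^n$, (A.1) gives $o_{h_s}(\epsilon')\le8L^2\omega_{P,k}(\epsilon')$.

Stability, the coupling and Lemma A.1 therefore give $\max_sE|h_s(\tilde X)-c_{P,k}(s)|\to0$. Conditioning on $\mathcal O$ yields
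$$\max_{s\le n-k}E|c_{Q,k}(s)-c_{P,k}(s)|\to0.$$
The same argument, applied to $n^{-1}\sum_i\bar\psi_i$, matches the means of $\bar\psi_1$ under $Q$ and $P$.

For $\rho\in(1-\epsilon,1)$, a ${\rm Bin}(k-1,1-\rho)$ variable is at most $n-k$ with probability tending to one. Hence $C_{Q,k}(\rho)-C_{P,k}(\rho)\to0$ in probability for these $\rho$.

By (A.2), this difference is analytic and bounded by $2L^2$ on the unit disc. Every subsequence has a further subsequence along which the convergence is almost sure at all rational $\rho\in(1-\epsilon,1)$. Vitali's theorem extends it to $[0,1)$. Consequently
$$\int_0^1(C_{Q,k}-C_{P,k})\to0\quad\text{in probability}.$$

For any $\mu$, exchangeability of the first $k$ entries and (A.1) give
$$
\sup_{0\le\rho\le1}|C_{\mu,n}(\rho)-C_{\mu,k}(\rho)|\le2L\,E|\bar\psi_1(X)-\bar\psi_1(X^k)|\le8L^2\omega_\mu(\epsilon).
$$
Letting $\epsilon\downarrow0$ and using (A.3) proves Step 2.

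Steps 1 and 2, with $L\to\infty$, show that $\sigma_Q^2-\sigma_P^2\to0$ in probability and that both laws in (1.1) are asymptotically normal. This proves (ii).

**(ii)$\Rightarrow$(iii)** is immediate.

**(iii)$\Rightarrow$(i).** Suppose $\bar d_n\ge4a>0$ along a subsequence. The cost $d_{\rm H}$ is lower semicontinuous. Kantorovich duality (Villani, 2003, Theorem 1.3) therefore gives bounded continuous functions $g_1,g_2$ with
$$g_1(x)-g_2(y)\le d_{\rm H}(x,y),\qquad Eg_1(\tilde X)-Eg_2(X)\ge3a.$$
The function $\inf_y\{g_2(y)+d_{\rm H}(x,y)\}$ is upper semicontinuous in $x$, is 1-Lipschitz for $d_{\rm H}$, and lies between $g_1$ and $g_2$. Average it over permutations and subtract a constant. This gives a symmetric 1-Lipschitz function $g$ with
$$Eg(X)=0,\qquad Eg(\tilde X)\ge3a,\qquad|g|\le1.$$
Extend $g$ to incomplete samples by substituting a fixed point of $\mathcal Z$ for $\partial$.

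The assumption on atoms provides a set $A$ with $1/4\le P(A)\le3/4$. Put $f=1_A-P(A)$ and $f(\partial)=0$. Let $\phi$ equal $1$ on $(-\infty,a/2]$, equal $0$ on $[a,\infty)$, and be linear in between. Define
$$T(x)=\phi(g(x))\,n^{-1/2}\sum_if(x_i)$$
along the subsequence, and $T=0$ for other $n$. Uniformly in $i$ and $y$,
$$
\psi_i(y)=\phi(g(y))f(y_i)+O(a^{-1})\Big(\frac1n+\Big|\frac1n\sum_lf(y_l)\Big|\Big).
$$
If $d_{\rm H}(X^k,y)\le\epsilon$, then $|n^{-1}\sum_lf(y_l)|\le2\epsilon+O_P(n^{-1/2})$. So $T$ is bounded and stable at $P$. In fact it is stable at every law that gives $A$ the mass $P(A)$.

By McDiarmid's inequality, $\phi(g(X))=1$ with probability tending to one exponentially fast. Hence $T(X)-ET(X)$ is asymptotically normal with variance at least $3/16$.

On the other hand, $E[g(\tilde X)\mid\mathcal O]\ge2a$ with probability at least $a$. On that event, McDiarmid's inequality gives $\Pr(T(\tilde X)\ne0\mid\mathcal O)\le e^{-2na^2}$. Since $|T|\le\sqrt n$, the centered bootstrap law is then asymptotically degenerate. So (1.1) fails. ∎

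#### A.1.2 Proof of Corollary 2.1

Finite linear combinations of the $T_f$ are bounded and stable. Theorem 2.1 and the Cramér–Wold device therefore give (1.1) for every finite-dimensional marginal.

Replacing one entry changes $T_f-T_g$ by at most $2\varrho(f,g)/\sqrt n$. By McDiarmid's inequality, the centered process has $\varrho$-sub-Gaussian increments under every product law, and its paths are $\varrho$-continuous. Dudley's bound makes its expected oscillation over $\varrho$-balls of radius $\epsilon$ tend to zero with $\epsilon$, uniformly in $n$ and in the law. Approximating $\mathcal F$ by a finite net finishes the proof. ∎

### A.2 Proof of Proposition 2.1

For (i), given $\mathcal O$, couple each synthetic point maximally with an independent draw from $P$. If $Q$ is nonrandom, every coupling disagrees in each coordinate with probability at least $d_{\rm TV}(Q,P)$.

For (ii), the displayed quantity is the expected fraction of entries of $\tilde X$ that repeat an earlier entry. A genuine sample has no repeats, so at least that many edits are needed. Replacing the repeats by fresh draws from $P$ produces a genuine sample. ∎

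### A.3 Proofs of the results in Section 2.4

#### A.3.1 Proof of Theorem 2.2

The quantity $\Lambda$ below is a local free energy in the style of Franz and Parisi (1995). Step 4 uses the information bound of Barron (1998).

Put $\delta_0=\sup_P\bar d_n+n^{-1/2}\le2$, and fix $B\ge1$. In this proof, $C,C_0,C_1\le e^{C_*B}$ and $c,c'\ge e^{-C_*B}$ denote positive numbers depending only on $B$, where $C_*$ is an absolute constant.

*Step 0: truncation.* Index the model by $\tau$. Clip the density $p_\tau$ to $[e^{-B/2},e^{B/2}]$ and renormalize. Call the resulting law $P'_\tau$ and its log-density $\ell_\tau$, so that $|\ell_\tau|\le B$ everywhere.

By Assumption 2.1, the normalizing constant is within $Ke^{-(r-1)B/2}$ of one. It is also at least $e^{-B/2}$. Moreover, $p|\log p|\le(p^r+p^{-r})e^{-(r-2)B/2}$ wherever clipping occurs. Hence
$$
\sup_\tau P_\tau|\log p_\tau-\ell_\tau|\le\epsilon_B:=2Ke^{-(r-2)B/2}.
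$$
Set $\delta=\delta_0+\epsilon_B$.

Fix a finitely supported prior $\Pi$. Draw $\theta\sim\Pi$, and draw the training data $X\sim P_\theta^n$. Given $\mathcal O$, the parameter $\theta$ has the posterior law $\Pi_X$ and is independent of $\tilde X$. Define
$$
F(x)=\log\int e^{\sum_i\ell_\tau(x_i)}\,\Pi(d\tau),\qquad I(\tau,x)=\sum_i\ell_\tau(x_i)-F(x),
$$
$$
\rho_x(\tau,\tau')=\sum_i|\ell_\tau-\ell_{\tau'}|(x_i),\qquad\Lambda(\tau,x)=\log\int e^{I(\tau',x)-\rho_x(\tau,\tau')}\,\Pi(d\tau').
$$
Note that $-2Bn\le\Lambda\le0$. Put $a=-E\Lambda(\theta,X)/n\in[0,2B]$. Steps 1 to 3 show that $a^4\le C_0\delta$.

*Step 1: transfer to the synthetic sample.* Let $\bar F$, $\bar I(\tau)$ and $\bar\Lambda(\tau)$ be the conditional means of $F(\tilde X)$, $I(\tau,\tilde X)$ and $\Lambda(\tau,\tilde X)$ given $\mathcal O$. In particular, $\bar I(\tau)=nQ\ell_\tau-\bar F$.

Changing one entry of $x$ changes $I$ and $\Lambda$ by at most $6B$. Let $g$ be either function, and let $m(\theta)=E[g(\theta,X)\mid\theta]$. Bounded differences give $E|g(\theta,X)-m(\theta)|\le C\sqrt n$. Coupling $\tilde X$ with a genuine sample, given $\theta$, gives $E|g(\theta,\tilde X)-m(\theta)|\le Cn\delta$. Conditioning on $(\theta,\mathcal O)$, we obtain
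$$
E|\bar I(\theta)-I(\theta,X)|+E|\bar\Lambda(\theta)-\Lambda(\theta,X)|\le Cn\delta.\tag{A.4}
$$

Let $M$ be the marginal density of $X$, and let $J(\tau)=\log(d\Pi_X/d\Pi)(\tau)$. Then
$$J(\theta)-I(\theta,X)=\sum_i(\log p_\theta-\ell_\theta)(X_i)+\log\frac{e^{F(X)}}{M(X)}.$$
Since $e^F$ is a probability density, $E[e^{F(X)}/M(X)]\le1$. Therefore
$$
E\{J(\theta)-I(\theta,X)\}_+\le n\epsilon_B+1\le n\delta.\tag{A.5}
$$

*Step 2: a large and well-spread set of hypotheses.* Suppose $a^4>C_0\delta$, with $C_0$ to be chosen large. Then $a^8n>C_0^2$. The range of $\Lambda$ gives
$$\Pr\{\Lambda(\theta,X)\le-an/2\}\ge a/(4B).$$

Put $\gamma=C_1\delta/a$. By (A.4), (A.5) and Markov's inequality, we can choose $C_1$ so that, outside an event of probability $a/(8B)$,
$$\bar I(\theta)\ge J(\theta)-\gamma n\qquad\text{and}\qquad\bar\Lambda(\theta)\le\Lambda(\theta,X)+\gamma n.$$
For large $C_0$ we have $\gamma\le C_1a^3/C_0\le a/8$. So the $\mathcal O$-measurable set
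$$
\Theta=\{\tau:\ \bar I(\tau)\ge J(\tau)-\gamma n,\ \ \bar\Lambda(\tau)\le-3an/8\}
$$
contains $\theta$ with probability at least $a/(8B)$. Fix a realization of $\mathcal O$ for which $\Pi_X(\Theta)\ge a/(8B)$.

Define the measure $G=e^{\bar I}\,\Pi$. The first condition in $\Theta$ gives $G(\Theta)\ge e^{-\gamma n}a/(8B)$. Split $[-B,B]$ into intervals of length $a/16$. We find a subset $\Theta'\subset\Theta$ on which $Q\ell_\tau$ varies by at most $a/16$ and
$$
G(\Theta')\ge c\,a^2e^{-\gamma n}.\tag{A.6}
$$

The map $u\mapsto\log\int e^u\,d\Pi$ is convex. For $\tau\in\Theta$, Jensen's inequality thus gives
$$\log\int e^{-nQ|\ell_\tau-\ell_{\tau'}|}\,G(d\tau')\le\bar\Lambda(\tau)\le-3an/8.$$
Consequently,
$$
G\{\tau':\ Q|\ell_\tau-\ell_{\tau'}|\le a/8\}\le e^{-an/4}\qquad\text{for every }\tau\in\Theta.\tag{A.7}
$$

*Step 3: sampling noise raises the free energy.* Expectations in this step are conditional on the fixed realization of $\mathcal O$. Put $f_\tau=\ell_\tau-Q\ell_\tau$, so that $|f_\tau|\le2B$, and let
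$$
\Xi_k=\int_{\Theta'}\exp\Big\{\sum_{i\le k}f_\tau(\tilde X_i)\Big\}\,G(d\tau).
$$
Let $\nu_k$ be the probability measure on $\Theta'$ obtained by normalizing this integrand. Since $\Xi_n\le e^{F(\tilde X)-\bar F}$,
$$
E\log\Xi_n\le0.\tag{A.8}
$$

If $|Y|\le2B$, then $\log Ee^Y\ge EY+\frac12e^{-4B}\operatorname{Var}Y$. Indeed, the second derivative of $t\mapsto\log Ee^{tY}$ is at least $e^{-4B}\operatorname{Var}Y$ on $[0,1]$.

Apply this to $f_\tau(z)$ with $\tau\sim\nu_k$, and integrate over $z\sim Q$. Because $Qf_\tau=0$,
$$
E\big[\log\Xi_{k+1}-\log\Xi_k\mid\tilde X_1,\dots,\tilde X_k\big]\ge\frac{e^{-4B}}4\iint Q(f_\tau-f_{\tau'})^2\,\nu_k(d\tau)\,\nu_k(d\tau').\tag{A.9}
$$
In particular, every expected increment is nonnegative.

Now let $k\le an/(64B)$. We have $\nu_k\le e^{4Bk}G/G(\Theta')$. By (A.6), (A.7) and $\gamma\le a/8$, each ball in (A.7) has $\nu_k$-mass at most
$$
\frac{e^{-an/16}}{ca^2}\le\frac{16}{ca^3n}\le\frac{16a^5}{cC_0^2}\le\frac12,
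$$
provided $C_0$ is large. So two independent draws from $\nu_k$ satisfy $Q|\ell_\tau-\ell_{\tau'}|>a/8$ with probability at least $1/2$. For such a pair, $Q|f_\tau-f_{\tau'}|\ge a/16$ by the choice of $\Theta'$. The double integral in (A.9) is therefore at least $a^2/512$.

Summing (A.9) over $k$, and using (A.6) with $\log t\le t$, gives
$$
E\log\Xi_n\ge\log(ca^2)-\gamma n+c'a^3n\ge a^3n\Big(c'-\frac{C_1}{C_0}-\frac{a^3}{cC_0^2}\Big).
$$
This is positive for large $C_0$, contradicting (A.8). All the requirements on $C_0$ are met by a number of the form $e^{C_*B}$. Hence $a\le C\delta^{1/4}$.

*Step 4: a small value of $a$ implies learning.* Define the probability measures
$$\Pi'_X=e^{I(\cdot,X)}\,\Pi,\qquad\nu=e^{-\rho_X(\theta,\cdot)-\Lambda(\theta,X)}\,\Pi'_X.$$
Then
$$
D_{\rm KL}(\nu\|\Pi'_X)+\int\rho_X(\theta,\tau)\,\nu(d\tau)=-\Lambda(\theta,X).
$$
Both terms on the left are nonnegative, so each has expectation at most $an$.

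Let $\nu^-$ be defined like $\nu$, but from $X_1,\dots,X_{n-1}$. Then $e^{-4B}\le d\nu/d\nu^-\le e^{4B}$. Given $\theta$, the point $X_n\sim P_\theta$ is independent of $\nu^-$. By exchangeability,
$$
E\int P_\theta|\ell_\theta-\ell_\tau|\,d\nu\le e^{4B}E\int|\ell_\theta-\ell_\tau|(X_n)\,d\nu^-\le e^{8B}E\int|\ell_\theta-\ell_\tau|(X_n)\,d\nu\le e^{8B}a .
$$
Also, $D_{\rm KL}(P_\theta\|P'_\tau)\le\epsilon_B+P_\theta|\ell_\theta-\ell_\tau|$.

Apply the data-processing inequality to the joint laws $\nu(d\tau)\,P_\theta^N$ and $\Pi'_X(d\tau)\,(P'_\tau)^N$. It gives
$$
E\,D_{\rm KL}\Big(P_\theta^N\ \Big\|\ \int(P'_\tau)^N\,\Pi'_X(d\tau)\Big)\le N(\epsilon_B+e^{8B}a)+na .
$$
By the chain rule, the left side is the sum of the Kullback–Leibler risks of $N$ successive predictive distributions. Each is based on fewer than $n+N$ observations and has density at most $e^B$. By Pinsker's inequality, one of them, $\hat P$, satisfies
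$$
\{E\,d_{\rm TV}(\hat P,P_\theta)\}^2\le\epsilon_B+e^{C_*B}\,\frac nN\,\delta^{1/4},\tag{A.10}
$$
after enlarging $C_*$.

*Step 5: conclusion.* Density estimators bounded by $e^B$ form a convex, weakly compact subset of $L^2(\lambda^{n+N+1})$. For each $P$, the risk is convex and norm continuous on this set, and hence weakly lower semicontinuous. The Bayes risk is linear in the prior. By the minimax theorem of Fan (1953), the minimax risk over this set equals the supremum of the Bayes risks over finitely supported priors. So the right side of (A.10) bounds $R_{n+N}^2$.

Take $r=40C_*+2$ and $B=1+(20C_*)^{-1}\log(2/\delta_0)$. Then $\epsilon_B\le K\delta_0$ and $e^{C_*B}=e^{C_*}(2/\delta_0)^{1/20}$. This gives $R_{n+N}^2\le C_K(n/N)\,\delta_0^{1/5}$, as required. ∎

#### A.3.2 Proof of Corollary 2.2

By Theorem 2.1, a generator is universal if and only if $\sup_{P\in\mathcal P_n}\bar d_n\to0$. The first implication follows from Proposition 2.1(i). For the second, apply Theorem 2.2 with $N=\lceil n\delta_0^{1/10}\rceil$. ∎

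## Appendix B. Proofs of the application results

### B.1 Proof of Corollary 3.1

Two Gaussian laws with covariance $h^2I$ and means $u,w$ are within $\|u-w\|/h$ in total variation. Hence
$$d_{\rm TV}\big(Q*N(0,h^2I),\,P\big)\le W_1(Q,P)/h+d_{\rm TV}\big(P*N(0,h^2I),\,P\big).$$
The last term tends to zero with $h$, because $P$ has a density. Now apply Proposition 2.1(i). ∎

### B.2 Proof of Theorem 3.1

For an arbitrary sample, order the points that are present lexicographically. Let $F(y)=n^{-1}\#\{l:Y_l\le y\}$, and put
$$T=-3n^{-1/2}\sum|F(Y')-F(Y)|,$$
where the sum is over the responses $Y,Y'$ of consecutive points. On complete samples without ties, $\sqrt n\,\xi_n=\sqrt n+n^2T/(n^2-1)$.

Let $Y_-$ and $Y_+$ be the responses of the two neighbors of point $i$. Let $N(y)$ count the consecutive pairs with $\min(Y,Y')<y\le\max(Y,Y')$. Direct subtraction gives, uniformly over samples,
$$
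-\frac{\psi_i}3=|F(Y_i)-F(Y_-)|+|F(Y_+)-F(Y_i)|-|F(Y_+)-F(Y_-)|+\frac{N(Y_i)}n+O(1/n),
$$
where terms involving a missing neighbor are omitted. So $T$ is bounded.

Deleting one point changes $F$ by at most $1/n$ and $N$ by at most $2$, and it changes the neighbors of at most two other points. Hence (2.1) holds, and Theorem 2.1 applies. ∎

### B.3 Proof of Theorem 3.2

Extend $T=\sqrt n\,\hat\tau$ to arbitrary samples by summing over the units that are present. Break distance ties lexicographically in $(V,Y)$, and give a missing match the outcome zero. Let $l^+$ be the $(M+1)$th match of unit $l$. Then
$$
\psi_i=(2D_i-1)\Big(Y_i-\frac1M\sum_{j\in J(i)}Y_j\Big)+\frac1M\sum_{l:\,i\in J(l)}(2D_l-1)(Y_{l^+}-Y_i).\tag{B.1}
$$

We use Stone's cone lemma (Devroye et al., 1996, Chapter 5). The space $\mathbb R^d$ is covered by a finite number $\gamma_d$ of cones, in each of which $0<\|u\|\le\|w\|$ implies $\|u-w\|<\|w\|$.

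*Moments.* Consider any law satisfying Assumption 3.1. Place the cones at $V_i$, and list the units in each cone by distance. A unit matched to $i$ must come before the $M$th unit of $i$'s group in its list. Given the covariates, treatments are independent and each value has probability at least $\eta$. So the number of units matched to $i$ in each cone is dominated by a fixed negative binomial variable. By (B.1), $E\psi_i^4$ is bounded by a constant depending only on $K,M,d,\eta$.

*Stability.* Let $x=X^k$ and $d_{\rm H}(x,y)\le\epsilon$. Call a unit *disturbed* if it is edited, or if its ordered list of $M+1$ matches changes or contains an edited unit. By (B.1), $\psi_i(x)=\psi_i(y)$ unless $i$ is disturbed or belongs to $J(l)$, in $x$ or in $y$, for a disturbed unit $l$. Thus $n\Delta(x,y)$ is at most $1+2M$ times the number of disturbed units.

Let $B_l$ be the closed ball centered at $V_l$ that passes through its $(M+1)$th match in $x$. An unedited unit $l$ is disturbed only if $B_l$ contains the old or new location of an edited unit.

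Call $l$ *regular* if $B_l$ exists and contains at most $L$ points of $x$. Any location $z$ lies in $B_l$ for at most $\gamma_dL$ regular units. To see this, take in each cone at $z$ the farthest such unit. Its ball contains all the other such units in that cone.

A unit is irregular with probability at most $\Pr\{{\rm Bin}(L-1,\eta)\le M\}$. Therefore, for $k\ge L$,
$$
\omega_{P,k}(\epsilon)\le(1+2M)\big[(1+2\gamma_dL)\epsilon+\Pr\{{\rm Bin}(L-1,\eta)\le M\}\big].
$$
Let $\epsilon\downarrow0$ and then $L\to\infty$. This proves stability, and Theorem 2.1(ii) applies. ∎

### B.4 Proof of Corollary 3.2

Let $m$ be the number of parameters, which is $d$, $d$ and $d(d+1)/2$ in the three models. In each model, the total-variation distance is comparable to the Euclidean (or Frobenius) distance between the parameters, truncated at one. For the covariance model, this is due to Devroye et al. (2018). The Kullback–Leibler divergence is at most a constant times the squared parameter distance.

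Moment estimators, projected onto the parameter set, have error $O(\sqrt{m/n})$ in mean. So $R_n\to0$ if $m=o(n)$.

Conversely, restrict the model to a ball of small fixed radius about $0$ or $I$, and let $\lambda$ be the law at its center. For $s=\pm r$, the integral $\int p^s\,d\lambda$ equals, respectively,
$$
e^{s(s-1)\|\mu\|^2/2},\qquad E\,e^{s(s-1)(V^\top\beta)^2/2},\qquad\prod_j\sigma_j^{(1-s)/2}\{s+(1-s)\sigma_j\}^{-1/2},
$$
where the $\sigma_j$ are the eigenvalues of $\Sigma$. The logarithm of the last expression is $O(\|\Sigma-I\|_F^2)$. So Assumption 2.1 holds on the ball.

If $m\ge cn$ along a subsequence, a volume packing of the ball and Fano's inequality bound $R_{2n}$ away from zero. Now apply Corollary 2.2. ∎

### B.5 Proof of Proposition 3.1

Draw $\sqrt n\,\mu\sim N(0,3I)$ and $v\sim N(0,I/d)$ independently. Given $\mathcal O$, the vector $\sqrt n\,\mu$ is Gaussian with covariance $\frac34I$.

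Take two conditionally independent synthetic samples, and let $W$ be $\sqrt n$ times the difference of their means. Condition on $\mathcal O$ and on both samples. The difference of the two values of $T_1$ is then $N(0,\|W\|^2/d)$. The difference of the two values of $T_2$ is Gaussian with variance $3\|W\|^2/(2d)$.

The bootstrap characteristic functions $\phi_1$ and $\phi_2$ of the two statistics therefore satisfy
$$
E|\phi_2(1)|^2\le E\exp\{-3\|W\|^2/(4d)\}=E\big|\phi_1\big(\sqrt{3/2}\big)\big|^2 .
$$
With probability tending to one, $\|\mu\|^2\le4d/n$ and $|\|v\|-1|\le d^{-1/4}$. Hence there are nonrandom $\mu_n$ and $v_n$ with these properties for which $E|\phi_2(1)|^2\le E|\phi_1(\sqrt{3/2})|^2+o(1)$.

These moduli do not depend on the centering. Both centered statistics are asymptotically $N(0,1)$ under $P$. Consistency for both would thus give $e^{-1}\le e^{-3/2}$, which is false. ∎

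## References

Abadie, A. and Imbens, G. W. (2008). On the failure of the bootstrap for matching estimators. *Econometrica* 76, 1537–1557.

Austern, M. and Syrgkanis, V. (2020). Asymptotics of the empirical bootstrap method beyond asymptotic normality. arXiv:2011.11248.

Axelrod, B., Garg, S., Sharan, V. and Valiant, G. (2020). Sample amplification: increasing dataset size even when learning is impossible. *International Conference on Machine Learning*.

Axelrod, B., Garg, S., Han, Y., Sharan, V. and Valiant, G. (2024). On the statistical complexity of sample amplification. *Annals of Statistics* 52.

Barron, A. R. (1998). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. *Bayesian Statistics* 6, 27–52.

Chatterjee, S. (2008). A new method of normal approximation. *Annals of Probability* 36, 1584–1610.

Chatterjee, S. (2021). A new coefficient of correlation. *Journal of the American Statistical Association* 116, 2009–2022.

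Dette, H. and Kroll, M. (2025). A simple bootstrap for Chatterjee's rank correlation. *Biometrika* 112.

Devroye, L., Györfi, L. and Lugosi, G. (1996). *A Probabilistic Theory of Pattern Recognition*. Springer.

Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

Efron, B. (1979). Bootstrap methods: another look at the jackknife. *Annals of Statistics* 7, 1–26.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Annals of Statistics* 9, 586–596.

El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in high-dimensions? The case of linear models. *Journal of Machine Learning Research* 19(5), 1–66.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39, 42–47.

Franz, S. and Parisi, G. (1995). Recipes for metastable states in spin glasses. *Journal de Physique I* 5, 1401–1415.

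Giné, E. and Zinn, J. (1990). Bootstrapping general empirical measures. *Annals of Probability* 18, 851–869.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Liang, C. and Ma, W. (2026). Diffusion bootstrap for high-dimensional linear models. arXiv:2607.24324.

Lin, Zhexiao and Han, F. (2024). On the failure of the bootstrap for Chatterjee's rank correlation. *Biometrika* 111, 1063–1070.

Lin, Ziming and Han, F. (2026a). Generative bootstrap processes. arXiv:2609.13471.

Lin, Ziming and Han, F. (2026b). On the consistency of bootstrap for matching estimators. *Biometrika* 113, asag005.

Ornstein, D. S. (1974). *Ergodic Theory, Randomness, and Dynamical Systems*. Yale University Press.

Otsu, T. and Rai, Y. (2017). Bootstrap inference of matching estimators for average treatment effects. *Journal of the American Statistical Association* 112, 1720–1732.

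Penrose, M. D. and Yukich, J. E. (2001). Central limit theorems for some graphs in computational geometry. *Annals of Applied Probability* 11, 1005–1041.

Putter, H. and van Zwet, W. R. (1996). Resampling: consistency of substitution estimators. *Annals of Statistics* 24, 2297–2318.

Roycraft, B., Krebs, J. and Polonik, W. (2023). Bootstrapping persistent Betti numbers and other stabilizing statistics. *Annals of Statistics* 51, 1484–1509.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS* 81, 73–205.

Tran, L., Ye, T., Ding, P. and Han, F. (2026). Generative modeling for the bootstrap. arXiv:2602.17052.

Villani, C. (2003). *Topics in Optimal Transportation*. American Mathematical Society.
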